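\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bun}{\mathcal{B}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ra}{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Splitting loci on trees of smooth rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the closures of the splitting loci of rank $r$ vector bundles on $\PP^1$ along a tree of smooth rational curves with $n$ ends. They are all normal, or all Cohen--Macaulay, if and only if $r\leq 2$, $n\leq 2$, or $r+n\leq 7$. We find their equations along chains, and show that on arbitrary trees the specialization problem encodes every system of polynomial equations.
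\end{abstract}
\maketitle

\section{Introduction}
Let $e=(e_1\geq\dots\geq e_r)$ be a splitting type, and let $\OO(e)=\bigoplus\OO(e_i)$ be the corresponding vector bundle on $\PP^1$. We work over $\CC$. A \emph{tree} is a connected nodal projective curve of arithmetic genus 0, and $\Bun$ is the stack of pairs $(C,E)$ with $C$ a tree and $E$ a vector bundle of rank $r$ on $C$. The \emph{splitting locus} $Z_e\subset\Bun$ is the reduced closure of the point $(\PP^1,\OO(e))$. It has codimension
\[
u(e)=\sum_{i<j}\max(0,e_i-e_j-1),
\]
and its points are the pairs to which $\OO(e)$ specializes. For a vector bundle on a projective variety, the preimages of the $Z_e$ in the Kontsevich spaces compactify the loci of jumping rational curves. This motivates the following question.

\begin{question}
Which equations define $Z_e$ near a pair $(C,E)$ with $C$ reducible, and how singular is $Z_e$ there?
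\end{question}

For $C\cong\PP^1$ much is known. Eisenbud and Schreyer \cite{ES08} conjectured that the natural determinantal equations are reduced, and E.~Larson, H.~Larson, and Vogt \cite{LLV25} proved that they define normal Cohen--Macaulay schemes. Lin \cite{Lin25} constructed resolutions and obtained rational singularities for a class of splitting types. In this case the loci are modeled on opposite Schubert varieties in an affine Grassmannian, whose singularities are treated in \cite{KS09,KS14}.

For reducible curves, earlier work concerns points and enumerative invariants. Coskun studied degenerations of surface scrolls \cite{Cos06} and counts of jumping curves \cite{Cos08}. Smith \cite{Smi20} studied the points of $Z_e$ by means of the semicontinuity condition
\begin{equation}\label{semi}
h^0(C,E\otimes L)\geq h^0(\PP^1,\OO(e)\otimes\OO(\deg L))\quad\text{for all line bundles $L$ on $C$.}
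\end{equation}

An \emph{end} of a tree is a component meeting at most one other component, and a \emph{branch component} is one meeting at least three. A tree with at most two ends is a \emph{chain}. Our main result is the following classification.

\begin{theorem}\label{main}
Let $C$ be a tree with $n$ ends, and let $r\geq 1$. The following are equivalent.
\begin{enumerate}
\item Every splitting locus of rank $r$ is normal at each of its points over $C$.
\item Every splitting locus of rank $r$ is Cohen--Macaulay at each of its points over $C$.
\item We have $r\leq 2$, or $n\leq 2$, or $r+n\leq 7$.
\end{enumerate}
If $r\leq 2$, or if (3) holds and $C$ has at most one branch component, then the splitting loci have rational singularities at these points.
\end{theorem}

We do not decide whether the singularities are rational in the one remaining case of (3), where $r=3$, $n=4$, and $C$ has two branch components.

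On chains we also find the equations. If the cohomology of a family of vector bundles is computed by a map $K^0\ra K^1$ of locally free sheaves on the base, the condition $h^0\geq h$ is defined scheme-theoretically by the minors of size $\operatorname{rk}K^0-h+1$. A line bundle on one fiber of a family of trees extends uniquely over a small \'etale neighborhood. So (\ref{semi}) defines a closed substack $F_e$ of the component of $\Bun$ where $\deg E=\sum e_i$.

\begin{theorem}\label{equations}
Over the open substack of chains, $Z_e=F_e$ scheme-theoretically for every $e$.
\end{theorem}

Theorem 1.2 of \cite{Smi20} asserts that $Z_e$ and $F_e$ have the same points over all trees. That statement does not hold in rank three.

\begin{example}\label{counter}
Attach four smooth rational curves $T_i$ to $C_0\cong\PP^1$ at points $p_i$. Let $E$ be $\OO^3$ on $C_0$ and $\OO(1)\oplus\OO\oplus\OO(-1)$ on each $T_i$, with general gluing. There is a degree 2 map $C_0\ra\PP^2$ taking the $p_i$ to four given general points, so $E$ and $E^*$ both have line subbundles of degree 2. By Lemma \ref{twoBundles}, condition (\ref{semi}) holds for $e=(2,0,-2)$. However, bundles with these restrictions have codimension 4 among all bundles on this curve, and $u(e)=5$. By Proposition \ref{resolution}, $\OO(e)$ does not specialize to $E$.
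\end{example}

The step that fails, in the proof of \cite[Theorem 3.4]{Smi20}, is the passage of (\ref{semi}) to the quotient by a line subbundle. We make no use of that theorem. In fact, the information missed by (\ref{semi}) can be arbitrarily complicated. Section \ref{prelim} gives a resolution $Y_e\ra Z_e$, and its fibers are universal in the following sense.

\begin{theorem}\label{universal}
Let $X$ be a projective algebraic set, possibly empty. There are a splitting type $e$ and a point $(C,E)$ of $F_e$ such that $X$ maps bijectively onto the fiber of $Y_e$ over $(C,E)$. In particular, $\OO(e)$ specializes to $E$ if and only if $X$ is nonempty, and the branches of $Z_e$ at $(C,E)$ correspond to the connected components of $X$.
\end{theorem}

Our positive results adapt Brion's descending induction for multiplicity-free subvarieties of flag varieties \cite{Bri01,Bri03}, a method going back to Seshadri. Hecke modifications at marked points of $C$ replace the minimal parabolic subgroups. Brion's theorem does not apply as it stands, because a splitting locus can contain an entire Hecke orbit. We get around this by making the bundle trivial on an end of $C$ and then contracting that end. The bound $r+n\leq 7$ comes from multiplying Schubert classes in the homology of the affine Grassmannian.

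\begin{remark}
The map $\overline{M}_{0,0}(\PP^r,d)\ra\Bun$ given by $f^*T_{\PP^r}(-1)$ is smooth, since it forgets $r+1$ generating sections of a bundle with no $H^1$. Every pair $(C,E)$ lies in the image of such a map after twisting by a line bundle. Consider the closure in the Kontsevich space of the rational curves with a given restricted tangent bundle. By Theorem \ref{main}, it always has rational singularities if $r=2$, while for each $r\geq3$ it can be neither normal nor Cohen--Macaulay.
\end{remark}

Section \ref{prelim} introduces stable flags and Hecke modifications. We prove the positive part of Theorem \ref{main} in Section \ref{sufficiency}, Theorem \ref{equations} in Section \ref{equationsSection}, and Theorem \ref{universal} in Section \ref{universalSection}. Section \ref{necessity} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
Let $\MM$ be the stack of trees. It is smooth, the curves with $\delta$ nodes have codimension $\delta$ in it, and $\Bun\ra\MM$ is smooth. Local properties of stacks are checked on smooth charts. In rank one $Z_e$ is a component of $\Bun$, so we assume $r\geq2$.

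\subsection{Stable flags}
Following \cite{Smi20}, an \emph{enlargement} of $C$ is a map of trees $\phi:\tilde C\ra C$ that takes exactly one component isomorphically onto each component of $C$ and contracts the others. Divide $e$ into consecutive blocks, so that equal entries lie in the same block and each block is \emph{balanced}, meaning that its entries differ by at most 1. Partial sums of blocks filter $\OO(e)$ by steps of its Harder--Narasimhan filtration.

A \emph{stable flag} on $(C,E)$ is an enlargement $\phi$ with a filtration of $\phi^*E$ by subbundles of the same ranks and degrees as these steps, such that the resulting map from $\tilde C$ to the flag bundle of $E$ is stable. Stable flags form a stack $Y_e$. It is a relative space of stable maps, so it is proper and of Deligne--Mumford type over $\Bun$ \cite{AV02}. Compactifications of this kind appear in \cite{Cos08,Cam19}, and the smoothness argument below is Campbell's.

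\begin{proposition}\label{resolution}
The stack $Y_e$ is smooth and maps birationally onto $Z_e$. Hence the branches of $Z_e$ at a point correspond to the connected components of the fiber of $Y_e$. Moreover, $Z_e$ meets each fiber of $\Bun\ra\MM$ in codimension at least $u(e)$.
\end{proposition}
\begin{proof}
The contraction $\phi$ extends uniquely to any deformation of $\tilde C$, since it is the stabilization with respect to three auxiliary points on each surviving component. A bundle that is trivial on the contracted components descends. So $Y_e$ is open in the stack of enlargements with a filtered bundle on $\tilde C$. Obstructions to deforming a filtered bundle lie in an $H^2$, so the map $Y_e\ra\MM$ given by $\tilde C$ is smooth. By Riemann--Roch its relative dimension is $-r^2-u(e)$.

Thus $Y_e$ is smooth, and on a dense open substack $\tilde C$ is smooth and the graded pieces are balanced. There the filtration splits, and $E\cong\OO(e)$. Conversely, the given filtration is the only stable flag on $(\PP^1,\OO(e))$. Indeed, each of its steps is the unique subbundle of maximal degree for its rank, and subbundles have nonpositive degree on contracted components. This proves birationality, and the statement on branches follows from Stein factorization.

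If $C$ has $\delta$ nodes, its enlargements of a given combinatorial type with $\tilde\delta$ nodes form a stack of dimension $\delta-\tilde\delta\leq0$, because they form a fiber of a forgetful map between strata of these codimensions. So the fiber of $Y_e$ over $C$ has dimension at most $-r^2-u(e)$. The fiber of $\Bun$ has dimension $-r^2$.
\end{proof}

\begin{lemma}\label{twoBundles}
Suppose $(e_2,\dots,e_{r-1})$ is balanced and $\deg E=\sum e_i$. If $E$ has a line subbundle $S$ of degree $e_1$ and a quotient line bundle $E/H$ of degree $e_r$, then (\ref{semi}) holds.
\end{lemma}
\begin{proof}
The right side of (\ref{semi}) is the largest of $0$, $\chi(S\otimes L)$, $\chi(H\otimes L)$, and $\chi(E\otimes L)$. Each is at most the left side.
\end{proof}

\subsection{Hecke modifications}
Let $\Par_n$ be the stack of trees $C$ with distinct smooth points $p=(p_1,\dots,p_n)$, a rank $r$ bundle $E$, and a complete flag in each $E|_{p_i}$. It is smooth over $\Bun$. The flag at $p_i$ is equivalent to a chain of bundles
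\[
\cdots\subset E_{-1}\subset E_0=E\subset E_1\subset\cdots,\qquad E_{j+r}=E_j(p_i),
\]
with successive quotients of length one. Shifting the index $j$ is an automorphism of $\Par_n$, which we call \emph{rotation} at $p_i$. For $c\in\ZZ/r$, forgetting the $E_j$ with $j\equiv c$ is a $\PP^1$-bundle $\pi_{i,c}$ with total space $\Par_n$. We call these the \emph{Hecke fibrations}.

For a $\PP^1$-bundle $\pi$, the \emph{saturation} of a closed subset $Z$ is $\pi^{-1}\pi(Z)$, and $Z$ is \emph{saturated} if it equals its saturation. Rotations permute the Hecke fibrations. Fibrations at different marked points form Cartesian squares, so rotations and saturations at different points commute.

\begin{lemma}\label{transitive}
If $E$ has degree 0 on a marked component of $C$, then a chain of fibers of Hecke fibrations joins the given point of $\Par_n$ to one where $E$ is trivial on that component. If every component is marked, such chains join any two points over $(C,p)$ with the same multidegree.
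\end{lemma}
\begin{proof}
Two complete lattice chains in $\CC((z))^r$ whose zeroth terms have the same determinant are related by a sequence of changes of one lattice and its translates. This is the connectedness of the building of $SL_r$ by galleries. Both claims follow, since a vector bundle on an affine line, or on a tree of affine lines, is trivial.
\end{proof}

\begin{lemma}\label{contract}
Let $x\in\Par_n$ lie over a reducible tree, and suppose $E$ is trivial on an end $C_1$.
\begin{enumerate}
\item Suppose $p_1$ is the only marked point on $C_1$, and let $y\in\Par_n$ be obtained by contracting $C_1$. There is a map $b:\Par_n\times\Aff^1_t\ra\Par_n$ that equals the projection for $t\neq0$, takes $(y,0)$ to $x$, and is smooth at $(y,0)$.
\item Suppose the marked points on $C_1$ are $p_1,p_2$, and let $y\in\Par_{n-1}$ be obtained by forgetting $p_1$ and contracting $C_1$. For a suitable chart $S$ at $y$ and flag $F\in\Fl_r$, there is a smooth map $b$ from a neighborhood of $(y,0,F)$ in $S\times\Aff^1_t\times\Fl_r$ to $\Par_n$ taking $(y,0,F)$ to $x$. For $t\neq0$, it is given by adding a marked point $p_1$ and a flag to the family over $S$, on the component containing $p_2$.
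\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the product of the universal curve with $\Aff^1$, blow up $p_1\times\{0\}$, and pull back the bundle. For (2), choose $S$ so that a neighborhood of $p_2$ in the universal curve is open in $S\times\Aff^1$, with $p_2$ the zero section and $E$ trivialized. Put $p_1$ at the point $t$, give it the flag from the third factor, and blow up $p_1\cap p_2$.

Both stacks are smooth, so it suffices to check surjectivity on first order deformations. The parameter $t$ smooths the new node, and the other deformations of $(C,p)$ come from the contracted curve. Since $E|_{C_1}$ is trivial, all deformations of the bundle and flags on the fixed curve come from $y$, apart from motions of the flag at $p_1$ in case (2). These come from $\Fl_r$.
\end{proof}

Suppose $Z\subset\Par_n$ is integral and its general point lies over a smooth curve. In case (1), $b^{-1}(Z)$ is reduced near $(y,0)$ and has no component in $t=0$. Thus
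\begin{equation}\label{product}
b^{-1}(Z)=Z\times\Aff^1\quad\text{near }(y,0).
\end{equation}

We next describe the points $x\in\Par_1$ with $C\cong\PP^1$. Write $Z_x$ for the closure of $x$ in $\Par_1$, and put $h_x(j)=h^0(E_j)$ and $\pi_c=\pi_{1,c}$. The image of $\operatorname{Aut}(E)$ in $GL(E|_{p_1})$ contains a Borel subgroup, so the chain $E_\bullet$ is a sum of $r$ chains of line bundles, one growing at each residue class modulo $r$. Hence there are integers $\kappa_c\equiv c$, for $c\in\ZZ/r$, such that
\[
h_x(j)-h_x(j-1)=\begin{cases}1&\text{if }j\geq\kappa_j,\\0&\text{otherwise,}\end{cases}
\]
and they determine $x$. Put $\Delta_c=\kappa_{c+1}-\kappa_c-1$, so that $\sum\Delta_c=-r$.

\begin{lemma}\label{onePoint}
If $\Delta_c\leq0$, then $Z_x$ is saturated for $\pi_c$, and
\begin{equation}\label{maxFormula}
h_x(j)=\max(h_x(j-1),\,h_x(j+1)-1)\quad\text{for all }j\equiv c.
\end{equation}
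If $\Delta_c>0$, then $Z_x\ra\pi_c(Z_x)$ is birational. The saturation of $Z_x$ is then $Z_{x'}$, where $x'$ is obtained by replacing $(\kappa_c,\kappa_{c+1})$ with $(\kappa_{c+1}-1,\kappa_c+1)$.
\end{lemma}
\begin{proof}
The right side of (\ref{maxFormula}) is the value of $h^0(E_j)$ for a general $E_j$ between $E_{j-1}$ and $E_{j+1}$. It differs from $h_x(j)$ exactly when $\kappa_c\leq j<\kappa_{c+1}-1$. So the general point of the fiber of $\pi_c$ through $x$ is $x$ if $\Delta_c\leq0$, and is $x'$ if $\Delta_c>0$. In the second case, for $j=\kappa_c$, the bundle $E_j$ is generated by $E_{j-1}$ and $H^0(E_{j+1})$. So only one point of the fiber is isomorphic to $x$.
\end{proof}

\subsection{Subvarieties of $\PP^1$-bundles}
The next lemma is extracted from \cite{Bri01,Bri03}.

\begin{lemma}\label{brion}
Let $\pi:P\ra S$ be a $\PP^1$-bundle over a variety.
\begin{enumerate}
\item A coherent sheaf $M$ on $P$ with $\pi_*M=0$ has saturated support.
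\item Let $Z\subset P$ be a subvariety with $Z\ra\pi(Z)$ birational. If $\pi(Z)$ has rational singularities, the locus where $Z$ does not have rational singularities is saturated. If $\pi(Z)$ is normal and Cohen--Macaulay, the non-Cohen--Macaulay locus of $Z$ is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
An unsaturated component of the support of $M$ is generically finite over its image. The sections of $M$ supported on it would then form a subsheaf with nonzero direct image. This proves (1).

In (2), normality gives $\pi_*\OO_Z=\OO_{\pi(Z)}$, and $R^1\pi_*\OO_Z=0$ because $\OO_Z$ is a quotient of $\OO_P$. As the fibers are curves, $\mathcal{H}^i(R\pi_*K)$ surjects onto $\pi_*\mathcal{H}^i(K)$ for every bounded coherent complex $K$.

For the first claim, take a resolution $g:\tilde Z\ra Z$, and let $K$ be the cone of $\OO_Z\ra Rg_*\OO_{\tilde Z}$. Since $\tilde Z$ also resolves $\pi(Z)$, we have $R\pi_*K=0$, and (1) applies to every $\mathcal{H}^i(K)$. For the second, let $K$ be the dualizing complex of $Z$. By duality $R\pi_*K=\omega_{\pi(Z)}[\dim Z]$, so (1) applies to $\mathcal{H}^i(K)$ for $i>-\dim Z$. In each case the union of these supports is the locus in question.
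\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}\label{sufficiency}
Until the last proof of this section, $n$ denotes a number of marked points. Let $\cZ_n$ be the set of integral closed substacks of $\Par_n$ obtained from the preimages of the $Z_e$ by rotations and saturations. The general point of each lies over a smooth curve.

\begin{lemma}\label{fibers}
Each $Z\in\cZ_n$ meets the fiber of $\Par_n$ over any $(C,p)$ in codimension at least $\operatorname{codim}Z$. In particular, its points over curves with $\delta$ nodes have codimension at least $\delta$ in $Z$.
\end{lemma}
\begin{proof}
For the preimage of $Z_e$ this is Proposition \ref{resolution}. A nontrivial saturation lowers $\operatorname{codim}Z$ by one, and lowers the codimension in a fiber by at most one.
\end{proof}

We use three facts about the affine Grassmannian $\Gr$ of $SL_r$. We regard $\Gr$ as the space of degree 0 modifications of $\OO_{\PP^1}^r$ at a point of $\Aff^1$.
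\begin{enumerate}
\item[(a)] Fixing a flag at $\infty$ maps $\Gr$ to $\Par_1$. The degree 0 loci $Z_x$ pull back to the opposite Schubert varieties, and their classes are dual to the Schubert basis of $H_*(\Gr)$. The class of a Bott--Samelson variety pushes forward to a Schubert class or to zero. See \cite{Kum02,KS09}.
\item[(b)] The Pontryagin product on $H_*(\Gr)$ is the convolution product, and so is computed by modifying at distinct points of $\Aff^1$. The ring $H_*(\Gr)$ is the ring $\ZZ[h_1,\dots,h_{r-1}]$ of symmetric functions, and its Schubert basis consists of the $(r-1)$-Schur functions \cite{Lam08}.
\item[(c)] For $0<i<r$, let $R_i$ be the Schur function of the rectangle with $i$ rows and $r-i$ columns. Multiplying an $(r-1)$-Schur function by $R_i$ adds the rows of this rectangle to its partition \cite[Theorem 40]{LM07}. So the Schubert basis consists of the monomials in the $R_i$ times $(r-1)!$ \emph{irreducible} classes.
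\end{enumerate}

\begin{proposition}\label{birational}
Suppose $r=2$, or $n=1$, or $r=3$ and $n\leq4$, or $r=4$ and $n\leq3$. If $Z\in\cZ_n$ is not saturated for a Hecke fibration $\pi$, then $Z\ra\pi(Z)$ is birational.
\end{proposition}
\begin{proof}
After rotating, we may assume that $Z$ is obtained from the preimage $Z^0$ of some $Z_e$ by a sequence of nontrivial saturations. Continue the sequence with $\pi$, and then as long as possible. By Lemmas \ref{transitive} and \ref{fibers}, it stops at a whole component of $\Par_n$. Applying the corresponding operators $\pi_{i,c}^*(\pi_{i,c})_*$ to $[Z^0]$ gives $m$ times the class of this component, where $m$ is the product of the degrees of the steps. It suffices to show $m\leq1$.

Operators at different points commute, so we may apply those at $p_n$ first. By Lemma \ref{onePoint}, and since $m\neq 0$, the result is the pullback of a class $[Z_x]$ from $\Par_1$. After rotating at $p_n$, we may assume $x$ has degree 0. Now evaluate at a trivial bundle with flags on $\PP^1$, with $p_n=\infty$. By base change, $m$ is the integral of $[Z_x]$ over a product of $n-1$ Bott--Samelson varieties, which parametrize successive modifications at $p_1,\dots,p_{n-1}$. By (a) and (b), $m$ is a coefficient in a product of $n-1$ Schubert classes. This settles $n\leq2$. For larger $n$, by (c), we need only multiply irreducible classes.

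If $r=2$, the only irreducible class is 1. If $r=3$, they are 1 and $a=s_1$, and we have $a^2=R_1+R_2$ and $a^3=R_1a+R_2a$. If $r=4$, they are
\[
1,\quad a=s_1,\quad b=s_2,\quad b'=s_{11},\quad c=s_{21},\quad d=s_{31}+s_{211}.
\]
Up to the symmetry exchanging $b$ with $b'$ and $R_1$ with $R_3$, their products are
\begin{align*}
a^2&=b+b', & ad&=R_1b'+R_2a+R_3b,\\
ab&=R_1+c, & bd&=R_1R_3+R_1c+R_2b',\\
ac&=R_2+d, & c^2&=R_1R_3+R_2b+R_2b',\\
b^2&=R_1a+R_2, & cd&=R_1R_2+R_2R_3+R_1R_3a+R_2c,\\
bc&=R_1b'+R_2a, & d^2&=R_2^2+R_1R_2a+R_2R_3a+R_1R_3b+R_1R_3b',
\end{align*}
and $bb'=d$. In every case all coefficients are at most 1.
\end{proof}

Call a pointed tree \emph{retractable} if, by repeatedly contracting an end that carries exactly one marked point, we can reach a tree with a marked point on every component.

\begin{proposition}\label{rational}
Let $r,n$ be as in Proposition \ref{birational}, and let $(C,p)$ be retractable. Then every $Z\in\cZ_n$ has rational singularities at its points over $(C,p)$.
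\end{proposition}
\begin{proof}
We induct on the number of components of $C$, and then on $\operatorname{codim}Z$. In codimension 0, $Z$ is smooth. Otherwise, let $W(Z)$ be the set of points over $(C,p)$ at which $Z$ does not have rational singularities.

We claim that $W(Z)$ is saturated for each Hecke fibration $\pi$. This is clear if $Z$ is saturated. If not, $\pi^{-1}\pi(Z)$ has smaller codimension, so $\pi(Z)$ has rational singularities on a neighborhood of its points over $(C,p)$. The claim follows from Proposition \ref{birational} and Lemma \ref{brion}. It holds equally for the rotations of $Z$.

Suppose $W(Z)$ is nonempty. If every component of $C$ is marked, Lemma \ref{transitive} shows that $Z$ contains a component of the fiber over $(C,p)$, contrary to Lemma \ref{fibers}. Otherwise, let $C_1$ be the first end contracted in a retraction. After rotating at its marked point, Lemma \ref{transitive} gives $x\in W(Z)$ at which $E|_{C_1}$ is trivial. By Lemma \ref{contract}(1) and (\ref{product}), $Z$ does not have rational singularities at the contracted point $y$. This contradicts the induction on the number of components.
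\end{proof}

A tree with two branch components and one marked point on each end need not be retractable, since two marked points arrive on the same end. In rank three the following lemma lets us continue.

\begin{lemma}\label{divisor}
Let $r=3$ and $Z\in\cZ_4$. After a rotation at $p_1$, the locus $Z$ has codimension at most one in the preimage of some $Z'\in\cZ_3$ under the map forgetting $p_1$.
\end{lemma}
\begin{proof}
Performing the operations at $p_1$ first, we obtain $Z$ from the preimage of some $Z_x\subset\Par_1$ by operations at the other points. Since $\Delta_0+\Delta_1+\Delta_2=-3$, at most two $\Delta_c$ are positive. If at most one is, rotate so that $\Delta_1,\Delta_2\leq0$. Then $Z_x$ is invariant under all changes of the flag, so it is the preimage of a splitting locus, and $Z$ is the preimage of a member of $\cZ_3$.

If $\Delta_c$ and $\Delta_{c'}$ are both positive, saturate for $\pi_{1,c}$. By Lemma \ref{onePoint}, this replaces $\Delta_c$ with $-\Delta_c$ and the third number with $-3-\Delta_{c'}$. Both are negative, so the first case applies to the saturation of $Z$.
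\end{proof}

\begin{proposition}\label{rankThree}
Let $r=3$ and $n=4$, and suppose every end of $C$ is marked. Then every $Z\in\cZ_4$ is normal and Cohen--Macaulay at its points over $(C,p)$.
\end{proposition}
\begin{proof}
Near such a point, the codimension one points of $Z$ lie over partial smoothings of $(C,p)$ with at most one node, by Lemma \ref{fibers}. These curves have a marked point on every component, so $Z$ is regular in codimension one there by Proposition \ref{rational}. By Serre's criterion, it suffices to prove that $Z$ is Cohen--Macaulay.

We use the induction of Proposition \ref{rational}, with the last part of Lemma \ref{brion}. It shows that the non-Cohen--Macaulay points of $Z$ over $(C,p)$ form a saturated set. It also finishes the proof if every component is marked, or if some end has exactly one marked point. In the remaining case, $C$ is a chain of at least three components, with $p_1,p_2$ on one end $C_1$ and $p_3,p_4$ on the other.

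Suppose $Z$ is not Cohen--Macaulay at some $x$ over $(C,p)$. Rotate at $p_1$ as in Lemma \ref{divisor}. Then rotate at $p_2$ and apply Lemma \ref{transitive}, so that $E|_{C_1}$ is trivial at $x$. Take $y$, $S$, $F$, and $b$ as in Lemma \ref{contract}(2). The point $y$ lies over a retractable curve. So, after shrinking $S$, the preimage $Z'_S$ of $Z'$ is a normal Cohen--Macaulay variety. As in (\ref{product}), $b$ pulls the preimage of $Z'$ back to
\[
Q=Z'_S\times\Aff^1\times\Fl_3
\]
near $(y,0,F)$. Since $b^{-1}(Z)$ is not Cohen--Macaulay, it is not all of $Q$, and its closure is a reduced Weil divisor $D\subset Q$.

By the depth lemma, the non-Cohen--Macaulay locus of $D$ is the locus where $\OO_Q(-D)$ is not a maximal Cohen--Macaulay module. We have
\[
\operatorname{Cl}(Q)=\operatorname{Cl}(Z'_S)\oplus\operatorname{Pic}(\Fl_3),
\]
so up to a line bundle $\OO_Q(-D)$ is pulled back from $Z'_S$. This locus is therefore a union of fibers of $Q\ra Z'_S$. It contains $(y,0,F)$, so it contains $(y,t,F)$ for general $t$. But $b(y,t,F)$ lies over a tree with fewer components and with both ends marked, contradicting the induction.
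\end{proof}

\begin{proof}[Proof that (3) implies (1) and (2), and of the last claim of Theorem \ref{main}]
The map $\Par_n\ra\Bun$ is smooth, so we may choose marked points freely. If $r=2$, mark every component. If $C$ is a chain, mark one end. In the other cases of (3), either $r=3$ and $C$ has three or four ends, or $r=4$ and $C$ has three ends; here mark each end once. The result is retractable, and Proposition \ref{rational} applies, except possibly when $r=3$ and $C$ has two branch components. In that case Proposition \ref{rankThree} applies.
\end{proof}

\section{Proof of Theorem \ref{equations}}\label{equationsSection}
For $x\in\Par_1$ over $\PP^1$, define a closed substack $F_x$ of the component containing $x$ by the determinantal conditions
\[
h^0(E_j\otimes L)\geq h_x(j+r\deg L)\qquad\text{for all $j$ and $L$.}
\]
It suffices to impose those with $-r<j\leq0$. By semicontinuity, $Z_x\subset F_x$.

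If $K^0\ra K^1$ computes the cohomology of $E_{j+1}\otimes L$, then that of $E_j\otimes L$ is computed locally by
\begin{equation}\label{extraRow}
K^0\ra K^1\oplus\big((E_{j+1}/E_j)\otimes L\big),
\end{equation}
a matrix with one more row. Expanding minors gives the scheme-theoretic implications
\begin{equation}\label{implications}
h^0(E_{j-1}\otimes L)\geq h\ \Longrightarrow\ h^0(E_j\otimes L)\geq h\ \Longleftarrow\ h^0(E_{j+1}\otimes L)\geq h+1.
\end{equation}

\begin{proposition}\label{parabolicEquations}
If $C$ is a chain and $p_1$ lies on an end, then $Z_x=F_x$ near every point over $(C,p_1)$.
\end{proposition}
\begin{proof}
We induct on the number of components and then on $\operatorname{codim}Z_x$. Let $M$ be the kernel of $\OO_{F_x}\ra\OO_{Z_x}$. We first show that its support over $(C,p_1)$ is saturated for each $\pi=\pi_c$.

If $\Delta_c\leq0$, then by (\ref{maxFormula}) and (\ref{implications}) the conditions with $j\equiv c$ follow from the others. So $F_x$ and $Z_x$ are both pulled back along $\pi$, and so is $M$.

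Suppose $\Delta_c>0$, and let $x'$ be as in Lemma \ref{onePoint}. Since $h_{x'}\leq h_x$, the induction gives
\[
F_x\subset F_{x'}=Z_{x'}=\pi^{-1}\pi(Z_x)
\]
near the points over $(C,p_1)$. For $j\not\equiv c$, the minors defining $F_x$ are pulled back along $\pi$. For $j\equiv c$, only the last row of (\ref{extraRow}) varies along the fibers, and it takes values in $\OO_\pi(1)$. So, locally on the base, the ideal $I$ of $F_x$ is a quotient of a sum of copies of $\OO$ and $\OO_\pi(-1)$. Hence $R^1\pi_*I=0$, and the first map in
\[
\OO_{\pi(Z_x)}\ra\pi_*\OO_{F_x}\ra\pi_*\OO_{Z_x}
\]
is surjective. The composite is injective, so $\pi_*M=0$, and Lemma \ref{brion}(1) applies.

Now suppose $M$ is nonzero at a point over $(C,p_1)$. If $C$ is smooth, Lemma \ref{transitive} shows that $F_x$ contains the dense point $x_0$ of its component. Then $h_{x_0}\geq h_x$, so $x=x_0$ and $M=0$, a contradiction.

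If $C$ is reducible, we may rotate and assume that $M$ is nonzero at a point where $E$ is trivial on the marked end. Take $y$ and $b$ as in Lemma \ref{contract}(1). For $-r<j\leq0$, the bundle $E_j$ is the kernel of a map from $E$ to a quotient of $E|_{p_1}$. So, for $L$ pulled back from the contracted curve, the blow-up defining $b$ does not change the complex computing the cohomology of $E_j\otimes L$. By induction and (\ref{product}), near $(y,0)$ we have
\[
b^{-1}(F_x)\subset F_x\times\Aff^1=Z_x\times\Aff^1=b^{-1}(Z_x).
\]
Since $b$ is smooth there, this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
Let $x$ be $\OO(e)$ with a general flag, so that $Z_x$ is the preimage of $Z_e$. For $0\leq i\leq r$ we have
\[
h_x(kr-i)=\max\big(h_x(kr-r),\,h_x(kr)-i\big).
\]
By (\ref{implications}), the conditions with $j\equiv0$ imply the rest, so $F_x$ is the preimage of $F_e$. The theorem follows from Proposition \ref{parabolicEquations} and the smoothness of $\Par_1\ra\Bun$.
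\end{proof}

\section{Proof of Theorem \ref{universal}}\label{universalSection}
A \emph{comb} consists of $C_0\cong\PP^1$ and smooth rational \emph{teeth} $T_1,\dots,T_n$ attached at points $p_1,\dots,p_n$. We choose a coordinate $z$ on $C_0$ that is finite at the $p_i$, and write $V=E|_{C_0}$. If $E$ is very unbalanced on the teeth, they impose linear conditions on subbundles of $V$.

\begin{lemma}\label{teeth}
Fix $j$, $\delta$, and subbundles $F_i\subset E|_{T_i}$. Suppose each rank $j$ subbundle of $E|_{T_i}$ has degree at most $\delta$, and at most $\delta-j$ unless it lies in $F_i$. Let $V^F\subset V$ be the sheaf of sections whose value at each $p_i$ lies in $F_i$. Then a rank $j$ subbundle $S\subset\phi^*E$ on an enlargement satisfies
\[
\deg(S|_{C_0}\cap V^F)\geq\deg S-n\delta.
\]
If $\deg S|_{C_0}=\deg S-n\delta$, then $S$ has degree $\delta$ on each tooth and is constant on each contracted component.
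\end{lemma}
\begin{proof}
Let $k_i\leq j$ be the dimension of the image of $S|_{p_i}$ in $(E/F_i)|_{p_i}$, where $p_i$ is taken on $C_0$. The left side is $\deg S|_{C_0}-\sum k_i$. Since $S$ has nonpositive degree on contracted components, it suffices to show that its degree on the components over $T_i$ is at most $\delta-k_i$.

This is clear unless $S|_{T_i}\subset F_i$. In that case, let $-k$ be the degree of $S$ on the contracted chain joining $C_0$ to $T_i$. On this chain $S^*$ is globally generated with $j+k$ sections, so the fibers of $S$ span a space of dimension at most $j+k$. One of these fibers lies in $F_i$, so $k_i\leq k$. The last statement follows by adding the degree bounds on all components.
\end{proof}

\begin{lemma}\label{bilinear}
Let $D=p_1+\dots+p_n$ with $n\geq 1$, and let $U\subset W$ be vector bundles on $C_0$ of rank $r=b+2c$ with $b,c\geq1$ and $W/U\cong\OO_D^b$. Suppose $H^0(U(-1))=H^0(W^*(m-1))=0$ for an integer $m$, and put
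\[
X=\{(f,g)\in\PP H^0(U)\times\PP H^0(W^*(m)):g(f)=0\}.
\]
Assume that $\dim X<c$, and that for all $(f,g)\in X$ and all $i$ the images of $f$ in $W|_{p_i}$ and of $g$ in $U^*(m)|_{p_i}$ are nonzero. Then there are a bundle $E$ on the comb and a splitting type $e$, with balanced blocks of sizes $1$, $r-2$, $1$, such that $X$ maps bijectively onto the fiber of $Y_e$.
\end{lemma}
\begin{proof}
Let $K_i$ be the stalk of $U(D)/W$ at $p_i$, a vector space of dimension $2c$. A point of $X$ gives a nonzero vector $f_i\in K_i$, the class of $f/(z-p_i)$. It also gives a nonzero linear form $g_i$ on $K_i$, taking $v$ to the residue of $g(v)$. As $\dim X<c$, a general $c$-dimensional subspace $\Lambda_i\subset K_i$ contains no $f_i$ and is killed by no $g_i$.

Let $V$, with $W\subset V\subset U(D)$, be the preimage of $\bigoplus\Lambda_i$. For $(f,g)\in X$, the maps
\[
f:\OO\ra V,\qquad g:V\ra\OO(m+n)
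\]
are nonzero at the $p_i$ by the choice of the $\Lambda_i$, and nonzero elsewhere by the vanishing hypothesis.

The images $F_i\subset G_i$ of $U$ and $W$ in $V|_{p_i}$ have dimensions $c$ and $b+c$. The sections of $V$ with values in the $F_i$ form $U$, and the sections of $V^*$ with values in the $G_i^\perp$ form $W^*(-D)$. Define $E$ by putting
\[
\OO(N)^c\oplus\OO^b\oplus\OO(-N)^c
\]
on each tooth, and gluing its Harder--Narasimhan flag to $F_i\subset G_i$. Let $e_1=nN$ and $e_r=m+n-nN$, and let the other entries be balanced with sum $\deg V-m-n$. For $N>|\deg V|+2|m|+2n$, these entries lie strictly between $e_1$ and $e_r$.

Let $S\subset H$ be a stable flag. Lemma \ref{teeth}, applied to $S$ and to $H^\perp\subset\phi^*E^*$, gives
\[
\deg(S|_{C_0}\cap U)\geq0,\qquad\deg\big(H^\perp|_{C_0}\cap W^*(-D)\big)\geq-m-n.
\]
So $S|_{C_0}$ and $H^\perp|_{C_0}$ are generically spanned by a pair $(f,g)\in X$. These maps vanish nowhere, so the last part of Lemma \ref{teeth} applies. By stability there are no contracted components. On each tooth, $S$ is the constant line in $\OO(N)^c$ through $f(p_i)$, and $H$ is determined in the same way by $g(p_i)$. Conversely, this recipe defines a family of stable flags over $X$.
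\end{proof}

\begin{example}\label{matrix}
Let $a$ be even, and let $A(z)=\sum_{k=0}^mA_kz^k$ be an $a\times a$ matrix that is invertible at $n=2m+2$ distinct points $p_i$. Write $\prod(z-p_i)=P(z)P'(z)$ with both factors of degree $m+1$. Acting on row vectors, the matrix
\[
\begin{pmatrix}A(z)&P(z)I\\P'(z)I&0\end{pmatrix}
\]
embeds $U=\OO^a\oplus\OO(-1)^a$ in $W=\OO(m)^a\oplus\OO(m+1)^a$. At each $p_i$ it has corank $a$ and its determinant vanishes to order $a$. Comparing degrees, $W/U\cong\OO_D^a$. Both $H^0(U)$ and $H^0(W^*(m))$ are $\CC^a$, and
\[
X=\{(u,v)\in\PP^{a-1}\times\PP^{a-1}:uA_kv=0\text{ for all }k\}.
\]
The nonvanishing hypothesis of Lemma \ref{bilinear} holds for all nonzero $f$ and $g$, because $A(p_i)$ is invertible. So the lemma applies whenever $\dim X<a/2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{universal}]
Using a Veronese embedding and then a linear one, realize $X$ as an intersection of quadrics in $\PP^{a-1}$, with $a$ even and $\dim X<a/2$. Let $A_0,\dots,A_m$ span the space generated by all skew forms and by the symmetric forms of these quadrics, with $A_0$ invertible. Their common zeros in $\PP^{a-1}\times\PP^{a-1}$ are the diagonal copy of $X$. Now apply Example \ref{matrix} and Lemma \ref{bilinear}.

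It remains to check (\ref{semi}). In this example the maps $f\mapsto f_i$ and $g\mapsto g_i$ are linear isomorphisms. So a general $f$ vanishes nowhere in $V$ and extends to a line subbundle of $E$ of degree $e_1$. Likewise, a general $g$ extends to a quotient line bundle of degree $e_r$. Lemma \ref{twoBundles} gives (\ref{semi}), and the last claim follows from Proposition \ref{resolution}.
\end{proof}

\begin{remark}
For \emph{every} choice of the $\Lambda_i$, the pair $(C,E)$ lies in $Z_e$ if and only if $X\neq\emptyset$. Generality was not used to obtain a point of $X$ from a stable flag, and the converse holds because $Z_e$ is closed. For quadrics with rational coefficients, all the data defining $E$ can therefore be written down in polynomial time. So deciding whether a bundle on $\PP^1$ specializes to a given bundle on a comb is NP-hard.
\end{remark}

\section{Proof of Theorem \ref{main}: necessity}\label{necessity}
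We first treat the three minimal pairs $(r,n)$ that violate (3).

\begin{proposition}\label{twoBranches}
Let $(r,n)$ be $(3,5)$, $(4,4)$, or $(5,3)$. Every comb with $n$ teeth carries a rank $r$ bundle over which the fiber of some $Y_e$ consists of two points.
\end{proposition}
\begin{proof}
Choose distinct $\alpha,\beta$ different from the $p_i$. For $(r,n)=(4,4)$, take $A(z)=\operatorname{diag}(z-\alpha,z-\beta)$ in Example \ref{matrix}. Then $X\subset\PP^1\times\PP^1$ is given by $u_1v_1=u_2v_2=0$, and consists of two points.

For $(r,n)=(3,5)$, embed $U=\OO^2\oplus\OO(-1)$ in $W=\OO(1)^2\oplus\OO(2)$ by
\[
\begin{pmatrix}z-\alpha&0&1\\0&z-\beta&1\\ \lambda&\mu&h(z)\end{pmatrix}.
\]
Choose the cubic $h$ and the constants $\lambda,\mu$ so that the determinant
\[
(z-\alpha)(z-\beta)h(z)-\lambda(z-\beta)-\mu(z-\alpha)
\]
equals $\prod(z-p_i)$. Lemma \ref{bilinear} applies with $b=c=m=1$ and the same $X$.

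For $(r,n)=(5,3)$, take $(p_1,p_2,p_3)=(0,1,-1)$ and $V=\OO^5$, with basis $x_1,x_2,x_3,u_0,u_1$. Put $u(z)=u_0+zu_1$. Define covectors $y_1,y_2,y_3$ and $v(w)=v_0+wv_1$ by
\begin{align*}
\langle x_i,y_j\rangle&=c_{ij},&\langle x_i,v(w)\rangle&=w-p_i,\\
\langle u(z),y_j\rangle&=z-p_j,&\langle u(z),v(w)\rangle&=\gamma(z-w),
\end{align*}
where $(c_{ij})$ is symmetric with zero diagonal, $c_{23}=2$, and $c_{12}=c_{13}=5$. The determinant of these pairings is a polynomial in $\gamma$ with leading term $\gamma^2\det(c_{ij})\neq0$. So for general $\gamma$ the five covectors form a basis. At $p_i$ we have the complete flag
\[
\CC x_i\ \subset\ \CC x_i+\CC u(p_i)\ \subset\ \ker y_i\cap\ker v(p_i)\ \subset\ \ker y_i.
\]
Glue to it the Harder--Narasimhan flag of $\OO(4,2,0,-2,-4)$ on $T_i$, and let $e=(10,5,0,-5,-10)$.

Consider a stable flag, and write $S_1\subset\dots\subset S_4$ for its restriction to $C_0$. Put $\ell_i=\prod_{j\neq i}(z-p_j)$. By Lemma \ref{teeth} with $j=1$ and $\delta=4$, applied to $E$ and $E^*$, the line bundles $S_1$ and $S_4^\perp$ are generically spanned by
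\[
f=\sum a_i\ell_i(z)x_i,\qquad g=\sum b_i\ell_i(z)y_i
\]
for some nonzero $a,b\in\CC^3$. For $j=2$ and $\delta=6$, the sheaf $V^F$ is $\OO(-1)\oplus\OO(-2)^4$, with first summand spanned by $u(z)$. A rank two subsheaf of degree at least $-3$ contains this summand, so $u(z)\in S_2$. Dually, $v(z)\in S_3^\perp$.

We have $\langle u(z),v(z)\rangle=0$. After division by $\prod(z-p_i)$, the other three pairings expressing $S_2\subset S_3$ give
\[
\sum a_i=0,\qquad\sum b_i=0,\qquad2s_1z+5s_2(z-1)+5s_3(z+1)=0,
\]
where $s_k=a_ib_j+a_jb_i$ for $\{i,j,k\}=\{1,2,3\}$. The last equation says that $(s_1,s_2,s_3)$ is proportional to $(5,-1,-1)$. The $s_k$ are coordinates of the product $ab$ in the symmetric square of the plane $\sum a_i=0$. By unique factorization of binary quadrics, there are exactly two solutions up to scalars: $a=(1,1,-2)$ and $b=(1,-2,1)$, and the same pair exchanged.

In both solutions all $a_i$ and $b_i$ are nonzero. So the $S_j$ have degrees $-2,-3,-3,-2$ and agree with the given flag at each $p_i$. By the last part of Lemma \ref{teeth}, each solution comes from exactly one stable flag, namely its extension by the Harder--Narasimhan flags of the teeth.
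\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose (3) fails. Then $r\geq r_0$ and $n\geq n_0$ for a pair $(r_0,n_0)$ in Proposition \ref{twoBranches}.

We can raise the rank in that proposition by replacing $E$ with $E\oplus M$ and $e$ with $(\deg M,e)$, where $M$ is a line bundle of sufficiently large degree on every component. On any enlargement, $\phi^*M$ is the only line subbundle of degree $\deg M$, so the stable flags are unchanged. By Proposition \ref{resolution}, every comb with $n_0$ teeth therefore carries a nonnormal point of a rank $r$ splitting locus.

Choose $n_0$ ends $T_i$ of $C$, and let $C_0$ be the union of the other components. Take a smoothing of $C_0$ over a smooth curve $B$, with regular total space and with disjoint sections through the points $T_i\cap C_0$. The constructions above require only general choices in rational varieties, so they can be carried out over the function field of $B$. The resulting bundle $V$ extends to a vector bundle on the regular surface, and its flags extend along the sections. After shrinking $B$ around the special point, glue in the surfaces $T_i\times B$ with their constant bundles. We obtain a map $B\ra\Bun$ whose general point is a nonnormal point of a fixed $Z_e$, and whose special point lies over $C$. The nonnormal locus is closed, so (1) fails.

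Finally, $Z_e$ is normal over chains, and every other tree has at least three nodes. By Proposition \ref{resolution}, $Z_e$ is therefore regular in codimension one. By Serre's criterion it is not Cohen--Macaulay at any nonnormal point, so (2) fails as well.
\end{proof}

\end{document}
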